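# A one-page proof that multi-player discrete-bidding games are determined

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avni and Murra proved that multi-player discrete-bidding games with linear tie-breaking and Muller objectives are determined between any two complementary coalitions. We give a one-page proof that relies on no earlier result, not even the determinacy of turn-based games. A single round is decided by the highest bid with which a player can win the auction and make a favourable move. This is the base case of an induction on the number of non-terminal configurations.

## 1. Previous results and what is new

Develin and Payne [5] studied two-player discrete-bidding games with reachability objectives. Aghajohari, Avni and Henzinger [2] proved determinacy of two-player Muller discrete-bidding games under several tie-breaking rules. Avni and Murra [1] introduced the multi-player model and proved Theorem 1 below.

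Theirs is the only proof of Theorem 1 known to me. (The recent preprint [10] also concerns multiplayer bidding games. I did not have access to its text, so the comparison here does not cover it.) The proof in [1] has three layers.

1. Determinacy of an auxiliary turn-based Muller game is used to label the entries of a *bidding matrix*.
2. The matrix is shown to have a winning row or a winning column. This takes five preparatory lemmas, a reduction to equal maximal budgets, and an induction over tie submatrices. Inside that induction, a second iteration "reveals" players one at a time.
3. The local-to-global theorem of [2] is applied. Its proof passes from reachability to parity objectives using cycle-forming games and memoryless determinacy of parity games. It then reduces Muller objectives to parity objectives.

Bordais, Bouyer and Le Roux [3] proved a more general local-to-global theorem, for Borel objectives, which also rests on turn-based determinacy.

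**What is new** is the proof in Section 3. A single extremal choice (Lemma 2) replaces layer 2. A single short induction, carried out in the bidding game itself (Proposition 3), replaces layers 1 and 3 and the theorems behind them. The implication from one round to the whole game is known [3], but here it is proved directly and in full.

Section 4 is an optional supplement. It uses the same ordering of bids, together with Martin's theorem, to treat Borel objectives and infinite graphs.

**Ideas taken from elsewhere.** Pursuing targets in cyclic order is the classical device of McNaughton [8] and Zielonka [12] for turn-based Muller games. Haddad [4] used induction on the number of non-absorbing vertices for turn-based parity games. Meir, Kalai and Tennenholtz [9] exploited the fact that only the highest bid matters, in two-player acyclic bidding games. Section 4 uses Vickrey's equivalence between first-price and Dutch auctions [11].

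## 2. The theorem

We use the model of [1]. There are $m$ players, a total budget $k\in\mathbb N$, and a finite directed graph $(V,E)$ in which every vertex has a successor. Each vertex $v$ carries a linear tie-breaking order $T_v$ on the players.

A *configuration* $c=(v,B_1,\dots,B_m)$ consists of the position $v$ of a token and nonnegative integer budgets with sum $k$. The set $C$ of configurations is finite.

In a *round* from $c$, the players simultaneously submit bids $b_i\in\{0,\dots,B_i\}$. The highest bidder wins, with ties resolved in favour of the player who is highest in $T_v$. The winner pays his bid and moves the token to a successor of $v$. The payment is divided equally among the other players, and the remainder is distributed according to a second order $R_v$. The only property of the payment rule that we use is this:

> The new budgets depend only on $c$, the winner, and the winning bid.

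The players are partitioned into two coalitions $X$ and $Y$. A *strategy* of a coalition deterministically prescribes the bids and moves of its members. It may depend on the whole history, including all earlier bids.

A *Muller objective* is a family $\mathcal F\subseteq 2^C$. Coalition $X$ wins a play $c_0c_1c_2\cdots$ if the set of configurations occurring infinitely often belongs to $\mathcal F$. Otherwise $Y$ wins. Muller objectives on $V$ are a special case, because a vertex occurs infinitely often exactly when one of its finitely many configurations does. As in [1, 2], the objective does not refer to losing bids.

A coalition *wins from* $c$ if it has a strategy such that it wins every play from $c$ consistent with that strategy.

**Theorem 1** (Avni and Murra [1]). *In every multi-player discrete-bidding game with a Muller objective, and from every configuration, one of the coalitions $X$ and $Y$ wins.*

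## 3. The proof

### One round

Fix a configuration $c=(v,B_1,\dots,B_m)$. An *offer* is a pair $(b,i)$ with $0\le b\le B_i$, and player $i$ is its *owner*. Order the offers by $b$, breaking ties by $T_v$. This is a linear order, and the highest submitted offer wins the round.

Let $z$ be the highest offer with $b=0$. The winning offer is always at least $z$, because the owner of $z$ submits at least $z$.

**Lemma 2.** *Suppose every configuration is marked $X$ or $Y$. Then from $c$, one of the coalitions can ensure that the next configuration carries its own mark.*

*Proof.* Call an offer $o\ge z$ *good* if its owner, after winning with $o$, can move to a configuration marked with his own coalition. This does not depend on the losing bids. Note that a coalition gets its mark whenever an opponent wins with an offer that is not good.

If no offer is good, let all members of the coalition that does not own $z$ bid $0$. The winning offer is $z$ or has a positive bid. So it belongs to an opponent, and it is not good.

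Otherwise, let $o$ be **the highest good offer**, and let $A$ be its owner's coalition. The owner submits $o$ and the rest of $A$ bid $0$, so every offer submitted by $A$ is at most $o$. If $o$ wins, its owner moves to a configuration marked $A$. If a higher offer wins, then it belongs to an opponent, and it is not good. ∎

### The whole game

A *marked game* is obtained by marking some of the configurations, each with $X$ or $Y$. A play $c_0c_1\cdots$ *stops* at the first time $t\ge1$ at which $c_t$ is marked, and the coalition named by the mark wins it. A play that never stops is decided by $\mathcal F$.

A mark on the initial configuration is ignored at time $0$, so every play lasts at least one round. If $c_1,\dots,c_t$ are unmarked, then the play has the same winner as its suffix starting at $c_t$.

Theorem 1 is the case of the following statement in which nothing is marked.

**Proposition 3.** *In every marked game $G$, and from every configuration, marked or not, one of the coalitions wins.*

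*Proof.* We use induction on the size of the set $U$ of unmarked configurations. The case $U=\emptyset$ is Lemma 2, so suppose $U\ne\emptyset$.

For $u\in U$ and a coalition $A$, let $G[u\to A]$ be $G$ with the additional mark $A$ on $u$. The induction hypothesis applies to this game. A play has the same winner in $G$ and in $G[u\to A]$, unless the latter game stops at $u$.

**Step 1. Some coalition wins $G$ from some $d\in U$.**

Let $A=X$ if $U\in\mathcal F$, and let $A=Y$ otherwise. Let $\bar A$ be the other coalition.

Suppose $\bar A$ wins $G[u\to A]$ from $d$, for some $u,d\in U$. Its winning strategy never lets that game stop at $u$. So the same strategy wins $G$ from $d$.

Otherwise, by induction, $A$ wins $G[u\to A]$ from $d$ for all $u,d\in U$. Starting anywhere in $U$, let $A$ take the elements of $U$ as targets, in cyclic order. On adopting a target $u$, it starts a winning strategy for $G[u\to A]$ from the current configuration. If that game stops at $u$, then $A$ adopts the next target.

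- If the target changes only finitely often, then $A$ wins the final part of the play in some $G[u\to A]$, and that game does not stop at $u$. Hence $A$ wins the play in $G$.
- If the target changes infinitely often, then $G$ never stops, and the set of configurations visited infinitely often is exactly $U$. Hence $A$ wins the play, by the choice of $A$.

**Step 2. Some coalition wins $G$ from any given configuration $c$.**

By Step 1, some coalition $W$ wins $G$ from some $d\in U$. By induction, some coalition $Z$ wins $G[d\to W]$ from $c$. Let $Z$ follow that winning strategy in $G$.

If $G[d\to W]$ does not stop at $d$, then $Z$ wins the play in $G$ as well. If it does stop at $d$, then $Z=W$, because the strategy is winning. In that case $Z$ switches to its winning strategy for $G$ from $d$. ∎

This completes the proof of Theorem 1.

**Remark.** Linearity of tie-breaking is used only to order the offers, and [1] shows by example that the theorem can fail without it. The proof is unchanged if the tie-breaking order depends on the whole configuration. It is also unchanged for any payment rule that depends only on the configuration and the winning offer, provided there are finitely many configurations. This includes other rounding rules and payments to a bank.

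## 4. Supplement: Borel objectives and infinite graphs

This section is not needed for Theorem 1. It shows that if one assumes turn-based determinacy, as [1] does, then the order on offers gives a more general statement by a direct simulation.

We use Martin's theorem [7], in the form of [6, Theorem 20.5]: *every two-player turn-based game of perfect information and length $\omega$ with a Borel winning set is determined.* Here the set of moves is arbitrary and discrete, and plays carry the product topology.

**Theorem 4.** *Theorem 1 holds for every graph $(V,E)$ in which each vertex has a successor, finite or not, and for every Borel objective $\mathcal O\subseteq C^\omega$.*

*Proof.* Define a turn-based game $D$ between $X$ and $Y$ by replacing each round with a Dutch auction. The finitely many offers $o\ge z$ are called in decreasing order. The owner of the called offer accepts or passes, except that $z$ must be accepted. The first player to accept pays that bid and moves the token.

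The sequence of configurations depends continuously on the play of $D$. So, by Martin's theorem, some coalition $A$ has a winning strategy $\tau$ in $D$ from the initial configuration.

In the bidding game, $A$ maintains a play of $D$ that is consistent with $\tau$ and has the same configurations as the real play. Before each round, $A$ rehearses the Dutch auction, following $\tau$ against opponents who pass whenever they may. Let $o$ be the offer accepted in the rehearsal. If $o$ belongs to $A$, its owner submits it. Every other member of $A$ bids $0$. Thus all offers submitted by $A$ are at most $o$.

Let $w$ be the offer that really wins. Then $w\ge o$, because either $A$ submitted $o$ or $o=z$.

- If $w$ belongs to $A$, then $w=o$. Coalition $A$ extends the play of $D$ by the rehearsal and moves as $\tau$ prescribes.
- If $w$ belongs to an opponent, $A$ extends the play of $D$ by following the rehearsal until $w$ is called. There it lets the opponent accept and make the move that he really made.

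In both cases the play of $D$ remains consistent with $\tau$ and reaches the real next configuration. Since $\tau$ is winning, $A$ wins the bidding game. ∎
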